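\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\uj}{\underline{j}}
\newcommand{\udim}{\overline{\dim}_B}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{On the box-counting dimension of an abrasion fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'ar\'any, Domokos and Szesztay modelled abrasion by repeatedly cutting off all vertices of a convex polyhedron. They expressed the upper box-counting dimension of the limiting net of edges as the critical exponent of a singular value series. We give a short proof of this theorem. Each cut creates a face, a fixed proportion of which is never removed, and all these faces must fit on one convex surface. The proof needs only a positive lower bound on the chipping rates. It also shows that the dimension lies strictly between $1$ and $2$, as those authors expected.
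\end{abstract}

\section{Introduction}

\subsection{Motivation}

A pebble that collides with a much larger body loses material mainly at its corners. Krapivsky and Redner \cite{KR} studied a planar model of this process. In the spatial model of B\'ar\'any, Domokos and Szesztay \cite{BDS}, all vertices of a convex polyhedron are cut off at every step, and the nets of edges converge to a compact set $X$ that resembles a gasket. The main theorem of that paper, \cite[Theorem~1]{BDS}, gives the upper box-counting dimension of $X$ in terms of Falconer's singular value function \cite{Fal1}.

The difficult part is the lower bound. The proof in \cite{BDS}, the only one we know of, adapts Falconer's method for connected self-affine sets \cite{Fal2}. It builds adapted charts and an iterated function scheme, and projects the scheme to a plane. A series of lemmas then shows that the projected pieces are separated and retain their lengths and areas.

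We work instead with the faces of the polyhedra. Cutting off a vertex creates a triangular face, and a fixed proportion of this face survives all later cuts. The survivor is a hole of the gasket. A thin hole lies close to $X$, and by convexity the holes have total area at most $4\pi r^2$ inside any ball of radius $r$. Hence many balls are needed to cover $X$. No charts, planar projection or separation condition are required.

Reading the dimension of a set from its holes is an old idea; see Besicovitch and Taylor \cite{BT}, Boyd \cite{Boyd} and Tricot \cite{Tricot}. The closest result of this kind is Sewell's formula \cite{Sewell} for self-projective sets with simplicial holes, such as the Rauzy gasket. We do not use these results. Our upper bound is the standard covering argument of \cite{Fal1,Fal2}, as in \cite{BDS}. The model, its matrices, the positivity of their inverses and the points that we call anchors all come from \cite{BDS}. That paper has a separate theorem on the Hausdorff dimension for constant rates, which we do not treat.

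Section~\ref{sec:model} sets up the model and states the results. Section~\ref{sec:proof} proves the dimension formula (Theorem~\ref{thm:main}). Section~\ref{sec:strict}, which is not needed for the formula, proves the strict bounds (Theorem~\ref{thm:strict}).

\section{The model, its matrices, and the dimension}\label{sec:model}

\subsection{The chipping model and the limit set}

Let $P\subset\R^3$ be a convex polyhedron with vertices $A_j$, $j\in I(P)$, and let $H(P)$ be the union of its edges. Following \cite{BDS}, we take $P$ to be \emph{simple}: every vertex has three neighbours. This is no restriction, since any convex polyhedron becomes simple once its vertices have been cut off.

\begin{definition}[chipping]
For every ordered pair $(j,i)$ of neighbours, choose a {\normalfont chipping rate} $p_{ji}>0$, subject to $p_{ji}+p_{ij}<1$. The chipped polyhedron is the convex hull of the points
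\[
A_{ji}=A_j+p_{ji}(A_i-A_j).
\]
The three vertices $ji$ are the {\normalfont children} of $j$, and $j$ is their {\normalfont mother}.
\end{definition}

Let $T_j$ be the triangle spanned by the children of $j$. Chipping removes the corner between $A_j$ and $T_j$, for each $j$. The faces of the new polyhedron are the triangles $T_j$ and the remainders of the old faces. Its edges are the sides of the $T_j$ and the \emph{middle segments} $[A_{ji},A_{ij}]$ of the old edges. In particular, it is simple.

A \emph{chipping sequence} $P=P_0\supset P_1\supset\cdots$ is obtained by repeating this step, with rates that may vary freely from step to step and from edge to edge. Put $I_n=I(P_n)$ and $I^*=\bigsqcup_{n\ge0}I_n$. Our only assumption is that, for some $\delta>0$,
\begin{equation}\label{eq:delta}
\text{all chipping rates are at least }\delta.
\end{equation}
They are then also at most $1-\delta$.

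For $j\in I_n$, let $W_j$ be the tetrahedron spanned by $A_j$ and its three neighbours in $P_n$.

\begin{prop}\label{prop:limit}
If $k$ is a child of $j$, then $W_k\subset W_j$ and $\diam W_k\le(1-\delta)\diam W_j$. The nets $H(P_n)$ converge in the Hausdorff metric to the connected compact set
\[
X=\bigcap_{n\ge0}\bigcup_{j\in I_n}W_j.
\]
\end{prop}

\begin{proof}
Each vertex of $W_k$ lies on an edge issuing from $A_j$, at most a fraction $1-\delta$ of the way along it. Thus $W_k\subset A_j+(1-\delta)(W_j-A_j)$, which gives the first claim. So the compact sets $X_n=\bigcup_{j\in I_n}W_j$ decrease, and hence converge, to $X$. We have $H(P_n)\subset X_n$, and every point of $X_n$ is within $(1-\delta)^n\diam P$ of a vertex of $P_n$. Therefore $H(P_n)\to X$ as well. A Hausdorff limit of connected compact sets is connected.
\end{proof}

Let $e$ be an edge of $P_n$. Taking middle segments repeatedly gives nested edges of $P_n,P_{n+1},\ldots$, which shrink to a point. We call this point the \emph{anchor} of $e$. It lies in $H(P_m)$ for all $m\ge n$, hence in $X$. By \eqref{eq:delta}, it divides $e$ in a ratio $t:(1-t)$ with $\delta\le t\le1-\delta$.

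\subsection{The matrices of the chipping}

Order the neighbours of each vertex of $P_0$ arbitrarily, and pass the order on as follows. If $j$ has neighbours $i_1,i_2,i_3$, then the $a$th neighbour of the child $k=ji_a$ is $i_aj$, and for $b\ne a$ its $b$th neighbour is $ji_b$.

Let $M_j$ be the invertible matrix whose columns are the edge vectors $u_a=A_{i_a}-A_j$. Write $q_a=p_{ji_a}$ and $\kappa_a=1-q_a-p_{i_aj}>0$. The edge vectors at $k=ji_a$ are $\kappa_au_a$ and $q_bu_b-q_au_a$ for $b\neq a$. Thus $M_k=M_jC_k$, where for $a=1$
\begin{equation}\label{eq:C}
C_k=\begin{bmatrix}\kappa_1&-q_1&-q_1\\0&q_2&0\\0&0&q_3\end{bmatrix},
\end{equation}
and the cases $a=2,3$ arise by permuting the indices $1,2,3$. These are the matrices of \cite{BDS}.

Let $\Sigma_n$ be the set of \emph{mother sequences} $\uj=(j_0,\ldots,j_n)$, in which $j_0\in I_0$ and each term is the mother of the next. Such a sequence is determined by its last term $j=j_n\in I_n$, and
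\begin{equation}\label{eq:product}
M_j=M_{j_0}C_{\uj},\qquad\text{where } C_{\uj}=C_{j_1}\cdots C_{j_n}.
\end{equation}

\subsection{The box-counting dimension}

Let $N_r(X)$ be the least number of closed balls of radius $r$ that cover $X$, so that
\[
\udim X=\limsup_{r\to0}\frac{\log N_r(X)}{-\log r}.
\]
For a $3\times3$ matrix $M$ with singular values $\alpha_1\ge\alpha_2\ge\alpha_3$, the singular value function is
\[
\varphi^s(M)=\begin{cases}
\alpha_1^s&\text{if }0\le s\le1,\\
\alpha_1\alpha_2^{s-1}&\text{if }1\le s\le2,\\
\alpha_1\alpha_2\alpha_3^{s-2}&\text{if }2\le s\le3,\\
(\alpha_1\alpha_2\alpha_3)^{s/3}&\text{if }s\ge3.
\end{cases}
\]

\begin{theorem}\label{thm:main}
For every chipping sequence satisfying \eqref{eq:delta},
\[
\udim X=s_0:=\inf\Big\{s>0:\sum_{n=1}^\infty\sum_{\uj\in\Sigma_n}\varphi^s(C_{\uj})<\infty\Big\},
\]
and $1\le\udim X\le2$.
\end{theorem}

This contains \cite[Theorem~1]{BDS}, which assumes in addition that the rates indexed by any two neighbouring vertices have sum less than $1-\delta$. The following sharpening is stated in \cite{BDS} as an expectation.

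\begin{theorem}\label{thm:strict}
For every chipping sequence satisfying \eqref{eq:delta}, $1<\udim X<2$.
\end{theorem}

\section{The upper box dimension of the limit set}\label{sec:proof}

We write $f\lesssim g$ if $f\le cg$ for a constant $c$ that does not depend on the vertex, the generation or the scale $r$. We write $f\asymp g$ if $f\lesssim g\lesssim f$. Norms are Euclidean, and area means two-dimensional Hausdorff measure.

Define the \emph{length} and the \emph{width} of $j\in I^*$ by
\[
\ell_j=\alpha_1(M_j),\qquad w_j=\alpha_2(M_j).
\]
Only finitely many invertible matrices $M_{j_0}$ occur in \eqref{eq:product}, so $\alpha_i(M_j)\asymp\alpha_i(C_{\uj})$ for $i=1,2,3$. Hence the series in Theorem~\ref{thm:main} converges if and only if
\[
S(s)=\sum_{j\in I^*}\varphi^s(M_j)
\]
does. For $1\le s\le 2$, we have $S(s)=\sum_j\ell_jw_j^{s-1}$.

The tetrahedron $W_j$ lies in the image of the unit ball under $x\mapsto A_j+M_jx$, and therefore in a solid circular cylinder $Z_j$ of length $2\ell_j$ and radius $w_j$. Also $\diam W_j\asymp\ell_j$. By Proposition~\ref{prop:limit}, $\ell_k\lesssim\ell_j$ for a child $k$ of $j$, and $w_j\le\ell_j\lesssim(1-\delta)^n$ for $j\in I_n$.

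\subsection{The holes}

The \emph{hole} $Q_j$ is the triangle spanned by the anchors of the three sides of $T_j$. For $j\in I_n$ and $m>n$, the remainder $T_j\cap P_m$ of $T_j$ is a face of $P_m$. It contains these three anchors, so it contains $Q_j$. Different $j$ give different faces of $P_m$.

\begin{lemma}\label{lem:holes}
The holes have the following properties.
\begin{enumerate}
\item[(a)] $\area Q_j\gtrsim\ell_jw_j$.
\item[(b)] Every point of $Q_j$ is within distance $w_j$ of $X$.
\item[(c)] $\sum_{j\in I^*}\area(Q_j\cap B)\le\area(\partial B)$ for every convex body $B\subset\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The anchors divide the sides of $T_j$, taken cyclically, at fractions $t_1,t_2,t_3\in[\delta,1-\delta]$. The determinant of their barycentric coordinates gives
\[
\frac{\area Q_j}{\area T_j}=t_1t_2t_3+(1-t_1)(1-t_2)(1-t_3)\ge\delta^3.
\]
It remains to estimate $\area T_j$. The cofactor matrix $\cof M=\det(M)(M^{-1})^T$ is multiplicative in $M$ and has norm $\alpha_1(M)\alpha_2(M)$. The columns of $\cof M_j$ are $u_2\times u_3$, $u_3\times u_1$ and $u_1\times u_2$. So, with $z=(q_2q_3,q_3q_1,q_1q_2)^T$ and $K=\cof C_{\uj}$,
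\[
2\area T_j=\|(q_2u_2-q_1u_1)\times(q_3u_3-q_1u_1)\|=\|(\cof M_j)z\|\asymp\|Kz\|.
\]
By \eqref{eq:C}, each $C_k$ has positive determinant and an inverse with non-negative entries. Hence $K$ has non-negative entries. Since the coordinates of $z$ are at least $\delta^2$, every unit vector $y$ satisfies $|Ky|\le\delta^{-2}Kz$ coordinatewise. Thus $\|Kz\|\ge\delta^2\|K\|\asymp\ell_jw_j$.

(b) Choose a direction $v$ parallel to $T_j$ and orthogonal to the axis of $Z_j$. Let $x\in Q_j$ and let $m$ be large. The line through $x$ in direction $v$ meets the face $T_j\cap P_m\subset Z_j$ in a segment of length at most $2w_j$, whose endpoints lie in $H(P_m)$. So $x$ is within $w_j$ of $H(P_m)$. Now let $m\to\infty$.

(c) Any finitely many holes lie in different faces of some $P_m$, so it suffices to prove the classical inequality $\area(B\cap\partial P_m)\le\area(\partial B)$. An outer normal ray of $P_m$ starting at $x\in B\cap\partial P_m$ meets $\partial B$ at a point whose nearest point in $P_m$ is $x$. Thus the image of $\partial B$ under the nearest-point map onto $P_m$ contains $B\cap\partial P_m$. The nearest-point map onto a closed convex set is $1$-Lipschitz \cite[Section~1.2]{Schneider}, so it does not increase area.
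\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
If $1\le s\le2$ and $S(s)<\infty$, then $\udim X\le s$.
\end{lemma}

\begin{proof}
Let $0<r<\min_{j\in I_0}w_j$. Consider the vertices $k$ with $w_k\le r<w_j$, where $j$ is the mother of $k$. Every sufficiently long mother sequence contains such a $k$, so the corresponding tetrahedra $W_k$ cover $X$. The number of balls of radius $r$ needed to cover $Z_k\supset W_k$ is
\[
\lesssim1+\frac{\ell_k}{r}\lesssim\frac{\ell_j}{r}\le r^{-s}\ell_jw_j^{s-1}.
\]
Each $j$ has three children, so $N_r(X)\lesssim r^{-s}S(s)$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:one}
We have $\udim X\ge1$, and $S(s)=\infty$ for $0<s\le1$.
\end{lemma}

\begin{proof}
The set $X$ is connected and contains distinct anchors, so its orthogonal projection to some line is an interval of length $\lambda>0$. Hence $N_r(X)\ge\lambda/(2r)$, and $\sum_{j\in I_n}\diam W_j\ge\lambda$ for every $n$. The second inequality gives $\sum_j\ell_j=\infty$. As the $\ell_j$ are bounded, $\sum_j\ell_j^s=\infty$ for $s\le1$.
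\end{proof}

\begin{lemma}\label{lem:lower}
We have $S(2)<\infty$. If $\udim X<s\le2$, then $S(s)<\infty$.
\end{lemma}

\begin{proof}
Parts (a) and (c) of Lemma~\ref{lem:holes}, with $B=P$, give $S(2)\lesssim\area(\partial P)$.

Cover $X$ by $N_r(X)$ balls of radius $r$. By part (b), the concentric balls of radius $2r$ cover all holes $Q_j$ with $w_j\le r$. Using (a), and then (c) for each of these balls, we get
\begin{equation}\label{eq:key}
\sum_{w_j\le r}\ell_jw_j\lesssim\sum_{w_j\le r}\area Q_j\le16\pi r^2N_r(X).
\end{equation}
Choose $t$ with $\udim X<t<s$, and note that $s>1$ by Lemma~\ref{lem:one}. For $0<r\le1$, \eqref{eq:key} gives
\[
\sum_{r/2<w_j\le r}\ell_jw_j^{s-1}\lesssim r^{s-2}\cdot r^2N_r(X)\lesssim r^{s-t}.
\]
Sum over $r=1,\frac12,\frac14,\ldots$. Only finitely many $j$ have $w_j>1$, so $S(s)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=\udim X$. Since $S(2)<\infty$, we have $s_0\le2$, and $d\le2$ by Lemma~\ref{lem:upper}. Lemma~\ref{lem:one} gives $d\ge1$.

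If $S(s)<\infty$, then $s>1$ by Lemma~\ref{lem:one}. It follows that $d\le s$, by Lemma~\ref{lem:upper} if $s\le2$ and trivially otherwise. Hence $d\le s_0$. The reverse inequality follows from Lemma~\ref{lem:lower} if $d<2$, and from $s_0\le2$ if $d=2$.
\end{proof}

\section{Strict bounds on the dimension}\label{sec:strict}

Two further estimates follow from Lemma~\ref{lem:holes}: the total area of a generation decays exponentially, and its total length grows exponentially.

\begin{lemma}\label{lem:decay}
There is $\theta\in(0,1)$ such that $\sum_{j\in I_n}\ell_jw_j\lesssim\theta^n$.
\end{lemma}

\begin{proof}
Let $\tau_n=\sum_{m\ge n}\sum_{j\in I_m}\ell_jw_j$, which is finite since $S(2)<\infty$. The holes of $j$ and of all its descendants lie in $W_j\subset Z_j$, and $\area(\partial Z_j)\le6\pi\ell_jw_j$. Apply Lemma~\ref{lem:holes}(a) and (c) with $B=Z_j$, and sum over $j\in I_n$. This gives $\tau_n\lesssim\sum_{j\in I_n}\ell_jw_j=\tau_n-\tau_{n+1}$. So $\tau_{n+1}\le\theta\tau_n$ for some fixed $\theta\in(0,1)$.
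\end{proof}

\begin{lemma}\label{lem:growth}
There are $\eta>0$ and $\rho\in(0,1)$ such that $\sum_{j\in I_n}\ell_j\gtrsim(1+\eta)^n$, and $w_j\gtrsim\rho^n$ for all $j\in I_n$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,x_3$ be the anchors of the three edges at $A_j$, and let $L_j>0$ be the perimeter of the triangle they span. This triangle lies in $W_j$, so $L_j\lesssim\ell_j$. Let $y_{ab}=y_{ba}$ be the anchor of the side $[A_{ji_a},A_{ji_b}]$ of $T_j$. The edges at the child $ji_a$ have anchors $x_a,y_{ab},y_{ac}$, where $\{a,b,c\}=\{1,2,3\}$. By the triangle inequality,
\[
\sum_{a=1}^3L_{ji_a}=\sum_{a<b}\big(\|x_a-y_{ab}\|+\|y_{ab}-x_b\|\big)+\per Q_j\ge L_j+\per Q_j,
\]
where $\per$ denotes the perimeter. The chords of $Q_j$ in the direction $v$ from the proof of Lemma~\ref{lem:holes}(b) have length at most $2w_j$. Hence $\area Q_j\le2w_j\diam Q_j$, and Lemma~\ref{lem:holes}(a) gives $\per Q_j\gtrsim\ell_j\gtrsim L_j$. So $\sum_{j\in I_n}L_j$ grows at least by a fixed factor $1+\eta$ at each step, which proves the first claim.

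If $k$ is a child of $j$, then $T_j$ is spanned by two of the edges at $A_k$. Therefore
\[
\ell_kw_k=\|\cof M_k\|\ge2\area T_j\gtrsim\ell_jw_j.
\]
Since $\ell_k\lesssim\ell_j$, we get $w_k\gtrsim w_j$, and the second claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $1<s<2$. The $\ell_j$ are bounded and $\#I_n=3^n\#I_0$, so H\"older's inequality and Lemma~\ref{lem:decay} give
\[
\sum_{j\in I_n}\ell_jw_j^{s-1}\lesssim\sum_{j\in I_n}(\ell_jw_j)^{s-1}\lesssim\big(\theta^{s-1}3^{2-s}\big)^n.
\]
This is summable in $n$ when $s$ is close to $2$, so $s_0<2$. On the other hand, Lemma~\ref{lem:growth} gives
\[
\sum_{j\in I_n}\ell_jw_j^{s-1}\gtrsim\big((1+\eta)\rho^{s-1}\big)^n.
\]
So $S(s)=\infty$ for all $s>1$ sufficiently close to $1$. Together with Lemma~\ref{lem:one}, this shows that $s_0>1$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

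\begin{thebibliography}{9}

\bibitem{BDS}
B.~B\'ar\'any, G.~Domokos and \'A.~Szesztay.
On an abrasion motivated fractal model.
arXiv:2402.17765, 2024.

\bibitem{BT}
A.~S. Besicovitch and S.~J. Taylor.
On the complementary intervals of a linear closed set of zero Lebesgue measure.
\emph{J. London Math. Soc.}, 29:449--459, 1954.

\bibitem{Boyd}
D.~W. Boyd.
The residual set dimension of the Apollonian packing.
\emph{Mathematika}, 20:170--174, 1973.

\bibitem{Fal1}
K.~J. Falconer.
The Hausdorff dimension of self-affine fractals.
\emph{Math. Proc. Cambridge Philos. Soc.}, 103:339--350, 1988.

\bibitem{Fal2}
K.~J. Falconer.
The dimension of self-affine fractals II.
\emph{Math. Proc. Cambridge Philos. Soc.}, 111:169--179, 1992.

\bibitem{KR}
P.~L. Krapivsky and S.~Redner.
Smoothing a rock by chipping.
\emph{Phys. Rev. E}, 75:031119, 2007.

\bibitem{Schneider}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
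Second expanded edition, Cambridge University Press, 2014.

\bibitem{Sewell}
B.~Sewell.
A formula for the upper box-counting dimension of self-projective sets.
arXiv:2306.03047, 2023.

\bibitem{Tricot}
C.~Tricot.
Porous surfaces.
\emph{Constr. Approx.}, 5:117--136, 1989.

\end{thebibliography}

\end{document}
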